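\documentclass[aps,prd,12pt,nopreprintnumbers,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Global stability of isothermal spheres in Ho\v{r}ava-type gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy maximum of a classical relativistic gas in a spherical box in the $z=2$, $\lambda=1$ model of Ho\v{r}ava gravity. Below the mass of the extremal black hole, we prove that a global maximum among spherical states exists for every box radius and every allowed particle number, and that it is a regular isothermal sphere. Above this mass, the entropy is unbounded in any box larger than the outer horizon. Every isothermal sphere whose mean density reaches that of the extremal black hole is the unique global maximum. As a consequence, a sphere of sufficiently high central density is stable at every radius, whatever its temperature. In a large box, the stable state of a bound gas consists of a halo and a uniform core, whose mass we determine.
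\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The isothermal sphere is the basic model of a self-gravitating gas in thermal equilibrium \cite{Chandra}, yet in Newtonian gravity it is at best metastable. The entropy of a classical gas in a box has no global maximum, and even the local maxima disappear when a bound gas is given too large a box. This is the gravothermal catastrophe \cite{Antonov,LW,Padmanabhan}. General relativity adds a second instability at high energy \cite{Roupas,AC}, and the entropy at fixed mass remains unbounded \cite{SWZ,HR}. A maximum can be restored in the Newtonian theory by hard cores or the Pauli principle, which lead to core--halo states \cite{AH,Chavanis}. In general relativity, a related variational problem has been solved under an imposed bound on the density \cite{AK}.

One may ask whether a modification of gravity can do the same with no change to the gas. Ho\v{r}ava gravity \cite{Horava} is a natural candidate, because its higher-derivative terms weaken the attraction at short distances. Kan and Shiraishi \cite{KaSh} derived the equations for isothermal spheres in a simple version of this theory and solved them numerically. They measured the higher-derivative term by $\alpha=8\pi G\rho_c/\omega$, where $\rho_c$ is the central density and $\omega$ is the coupling, and took $\alpha\le1$. From the binding energy they inferred that this term can stabilize spheres of rather high central density. They left a thermodynamical analysis for future work, and the sequel \cite{KMS} on Tsallis statistics also relies on the binding energy.

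Cold stars in the same theory have been studied in Refs.~\cite{KOPS,Son,SKO,Park}. The vacuum solution \cite{KS} has an extremal black hole of radius $\ell=(2\omega)^{-1/2}$, whose mass and mean density are
\begin{equation}
M_*=\frac{\ell}{G}\,,\qquad \rho_*=\frac{3}{4\pi G\ell^2}\,.
\end{equation}
The value $\rho_*$ is known to separate two classes of uniform stars, with repulsive gravity in the denser class \cite{Son,Park}. In four-dimensional Einstein--Gauss--Bonnet gravity, numerical radial modes of neutron stars tend back toward stability at large central density \cite{Saavedra}. To our knowledge, the global entropy problem has not been treated in either theory.

In this paper we treat that problem for spherical states, and obtain three results.
\begin{enumerate}
\item If the mass is below $M_*$, the entropy has a global maximum in every box, and this maximum is a regular isothermal sphere. The threshold $M_*$ is sharp (Theorem~\ref{th1}).
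\item An isothermal sphere of mean density at least $\rho_*$ is the unique global maximum for its mass, particle number and radius (Theorem~\ref{th2}). If $\alpha\ge252$, this holds at every radius and every central temperature.
\item In a large box, a bound gas lighter than $M_*$ has its largest entropy when it forms a halo around a core of density $\rho_*$ and of explicitly known mass (Theorem~\ref{th3}).
\end{enumerate}
That \emph{stationary} points of the entropy obey the hydrostatic equation is well known \cite{SWZ,Gao}, also in Lovelock gravity \cite{CXZ}. What is new here is the existence, regularity and uniqueness of the \emph{maximum}, with no cutoff on the gas.

Section~\ref{sec2} collects the properties of the gravitational constraint, and Sec.~\ref{sec3} introduces the entropy of the gas. In Sec.~\ref{sec4} we construct the maximum and derive the equations of the isothermal sphere from it. The stability theorems are proved in Sec.~\ref{sec5}, and we conclude in Sec.~\ref{sec6}.

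\section{Ho\v{r}ava-type gravity}
\label{sec2}

We use the model of Ref.~\cite{KaSh}, with $\omega>0$. As there, the shift and the momentum conjugate to the spatial metric are set to zero. The Hamiltonian constraint is
\begin{equation}
\tilde R-\frac{2}{\omega}\Bigl(\tilde R^{ij}\tilde R_{ij}-\frac38\tilde R^2\Bigr)=16\pi G\rho\,,
\end{equation}
where $\tilde R_{ij}$ and $\tilde R$ are the spatial curvatures and $\rho$ is the energy density. From now on $G=\ell=1$, so that $M_*=1$ and $\rho_*=3/4\pi$. For the metric
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{f}+r^2d\Omega^2\,,\qquad f=1-r^2\psi\,,
\end{equation}
the constraint reads $[r^3(\psi+\psi^2)]'=8\pi r^2\rho$ \cite{KaSh,Son}. With $dV=4\pi r^2dr$, it integrates to
\begin{equation}
\psi+\psi^2=\frac{2m}{r^3}\equiv\frac{8\pi}{3}\bar\rho\,,\qquad m(r)=\int_0^r\rho\,dV\,.
\label{con}
\end{equation}
We take the root $\psi\ge0$, which has the Einstein limit. The function $\bar\rho(r)$ is the mean density inside $r$, and $\bar\rho\ge\rho_*$ is equivalent to $\psi\ge1$. Outside the matter, $m$ is the mass of the Kehagias--Sfetsos solution.\footnote{The function called $M(r)$ in Ref.~\cite{KaSh} is $r^3\psi/2$. It agrees with $m$ only in the Einstein limit.}

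Let us regard $\psi$ and $f$ as functions of $(r,m)$. Equation (\ref{con}) gives
\begin{equation}
r\,(1+\psi+r^{-2})\,f=2\,[m_h(r)-m]\,,\qquad m_h(r)\equiv\tfrac12\,(r+r^{-1})\,,
\end{equation}
so $f>0$ exactly when $m<m_h(r)$. The proper volume element is $w\,dV$, where $w=f^{-1/2}\ge1$. Differentiating (\ref{con}), we find
\begin{equation}
\partial_rf=\frac{r(\psi-\psi^2)}{1+2\psi}\,,\qquad
\partial_mw=\frac{w^3}{q}\,,\qquad
q\equiv r(1+2\psi)=\sqrt{r^2+\frac{8m}{r}}\,.
\label{der}
\end{equation}

Three consequences will be needed. First, at fixed $m$, the function $f$ decreases for $r^3<m$ and increases for $r^3>m$. In particular,
\begin{equation}
w(r,m)\le w(m^{1/3},m)=(1-m^{2/3})^{-1/2}\qquad(m<1)\,.
\label{wmax}
\end{equation}

Second, the inequality of arithmetic and geometric means, applied to $r^2+4m/r+4m/r$, gives
\begin{equation}
q\ge\max\{r,\,2m^{1/3}\}\,.
\label{qb}
\end{equation}
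In Einstein gravity one has $q=r$, and the second bound is absent.

Third, for a box of radius $R$ define
\begin{equation}
M_{\rm cr}(R)=\min_{0<r\le R}m_h(r)=m_h(\min\{R,1\})\ge1\,.
\end{equation}
If $M<M_{\rm cr}(R)$, then $w$ is continuous on $[0,R]\times[0,M]$; at $r=0$ this follows from $r^2\psi\le\sqrt{2mr}$. We denote its maximum there by $W$.

\section{Entropy of relativistic particles in curved space}
\label{sec3}

A \emph{state} of the gas is a measurable distribution $F(r,\boldsymbol p)\ge0$ in the box $r\le R$. Here $\boldsymbol p$ is the momentum per unit rest mass in a local orthonormal frame, and we put $\epsilon=\sqrt{1+\boldsymbol p^2}$. The densities of rest mass, energy and entropy are\footnote{Restoring the particle mass and Planck's constant multiplies the entropy by a positive constant and adds a multiple of the particle number. Neither change affects the problem.}
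\begin{equation}
n=\int F\,d^3p\,,\qquad\rho=\int\epsilon F\,d^3p\,,\qquad s=\int F(1-\ln F)\,d^3p\,.
\end{equation}
We require that the gas carry no current, and that the metric given by (\ref{con}) have $f>0$ throughout the box. The mass, the rest mass and the entropy are
\begin{equation}
M=\int\rho\,dV\,,\qquad\cN=\int n\,w\,dV\,,\qquad S=\int s\,w\,dV\,.
\end{equation}
We always assume $0<M<m_h(R)$, the upper bound being necessary for $f(R)>0$. A state is \emph{globally stable} if it maximizes $S$ among all states with the same $M$, $\cN$ and $R$.

For the J\"uttner distribution $F=e^{a-y\epsilon}$, with activity $e^a$ and inverse local temperature $y$, we have
\begin{equation}
n=e^aZ(y)\,,\quad\rho=-e^aZ'(y)\,,\quad P=\frac ny\,,\quad
Z(y)=\int e^{-y\epsilon}d^3p=\frac{4\pi K_2(y)}{y}\,.
\label{eos}
\end{equation}
The pressure satisfies $0<P<\rho/3$ and $dP/dy=-(\rho+P)/y$. At fixed $a$, the density $\rho$ decreases strictly from $\infty$ to $0$ as $y$ grows. We write $y_a(\rho)$ and $n_a(\rho)$ for the resulting functions of $\rho$, with $y_a(0)=\infty$ and $n_a(0)=0$. At fixed $\rho>0$, the value of $y_a$ increases from $0$ to $\infty$ with $a$. Hence $n_a=\rho/\langle\epsilon\rangle$ increases strictly from $0$ to $\rho$.

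Now define
\begin{equation}
\Sigma_a(\rho)=\inf_{y>0}\,[\,y\rho+e^aZ(y)\,]\,.
\label{Sig}
\end{equation}
The bracket corresponds to the integrand in the exponent of the partition function of Ref.~\cite{KaSh}, with $y$ proportional to the lapse. The function $\Sigma_a$ is concave in $\rho$ and obeys $0\le\Sigma_a\le\rho+e^aZ(1)$. For $\rho>0$ the infimum is attained at $y=y_a(\rho)$, and
\begin{equation}
\Sigma_a=y(\rho+P)\,,\qquad\partial_\rho\Sigma_a=y_a\,,\qquad\partial_a\Sigma_a=n_a\,.
\end{equation}
Integrating the inequality $F(1-\ln F)+(a-y\epsilon)F\le e^{a-y\epsilon}$ over momenta gives the Gibbs inequality
\begin{equation}
s+an\le\Sigma_a(\rho)\,,\qquad\text{with equality only for }F=e^{a-y_a(\rho)\epsilon}\,.
\label{gibbs}
\end{equation}

A sequence of states may concentrate its energy at the center or on thin shells. We therefore also admit nonnegative measures $\mu=\rho\,dV+\mu_s$ on $[0,R]$, where $\mu_s$ is singular, and we put $m(r)=\mu([0,r])$. Whenever $w=w(r,m(r))$ is bounded, let
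\begin{equation}
J(\mu,a)=\int\Sigma_a(\rho)\,w\,dV\,,\quad
\hat S(\mu)=\inf_a\,[J(\mu,a)-a\cN]\,,\quad
\cN_0(\mu)=\int\rho\,w\,dV\,,
\end{equation}
where $\cN>0$ is given. By (\ref{gibbs}), a state with energy distribution $\mu$ and rest mass $\cN$ has $S\le\hat S(\mu)$.

\begin{lemma}\label{l1}
If $\cN<\cN_0(\mu)$, the infimum in $\hat S$ is attained at a unique $a=a(\mu)$. If in addition $\mu_s=0$, then $F=e^{a-y_a(\rho)\epsilon}$ is the only state with this $\mu$ and $\cN$ for which $S=\hat S(\mu)$. If $\cN\ge\cN_0(\mu)$, then $\hat S(\mu)=-\infty$.
\end{lemma}

\begin{proof}
For $\cN_0>0$, the derivative $\partial_aJ=\int n_a(\rho)w\,dV$ is continuous and increases strictly from $0$ to $\cN_0$. Together with (\ref{gibbs}), this proves the first two statements. Now let $\cN\ge\cN_0>0$. Choosing $y=a-k$ in (\ref{Sig}), with $a>k>0$, gives
\[
J-a\cN\le-k\cN_0+e^aZ(a-k)\int w\,dV\,.
\]
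The last term vanishes as $a\to\infty$, and $k$ is arbitrary. Finally, if $\cN_0=0$, then $J=0$ and the claim is immediate.
\end{proof}

Let $M<M_{\rm cr}(R)$, and let $r(m)$ be the radius at which a state encloses the mass $m$. Since $\epsilon>1$ almost everywhere, and $w$ is largest at $r^3=m$,
\begin{equation}
\cN<\cN_0=\int_0^Mw(r(m),m)\,dm\le\cN_*(M,R)\equiv\int_0^Mw\bigl(\min\{m^{1/3},R\},m\bigr)\,dm\,.
\label{Nstar}
\end{equation}
The profiles $r(m)^3=(1-\delta)\min\{m,R^3\}+\delta R^3m/M$ have bounded density, and their $\cN_0$ tends to $\cN_*$ as $\delta\to0$. By Lemma~\ref{l1}, states of finite entropy therefore exist exactly for $0<\cN<\cN_*$. For $R^3\ge M$, the bound does not depend on $R$:
\begin{equation}
\cN_*(M)=\int_0^M\frac{dm}{\sqrt{1-m^{2/3}}}=\frac32\,(\theta-\sin\theta\cos\theta)\,,\qquad\sin^3\theta=M\,.
\label{Nexp}
\end{equation}

\section{Equations for isothermal spheres from the entropy maximum}
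\label{sec4}

An \emph{isothermal sphere} is a state $F=e^{a-y(r)\epsilon}$ in which $a$ is constant, $y$ is positive and continuous on $[0,R]$, and
\begin{equation}
m'=4\pi r^2\rho(y)\,,\qquad\frac{y'}{y}=\frac{rD}{f(1+2\psi)}\,,
\label{tov}
\end{equation}
where
\begin{equation}
D=4\pi P(y)-g(\psi)\,,\qquad g(\psi)=\tfrac12(\psi^2-\psi)\,.
\end{equation}
With $y\propto N$, these are the equations of Ref.~\cite{KaSh}.

The solution is fixed by $a$ and $y(0)$. Indeed, $\psi$ is a smooth function of $\bar\rho(r)=3\int_0^1t^2\rho(y(tr))\,dt$, so the integral form of (\ref{tov}) is a contraction near $r=0$. Away from the center the system is regular as long as $f>0$.

\begin{proposition}
Let $M<M_{\rm cr}(R)$, and let $\mu$ range over the nonnegative measures of mass $M$ on $[0,R]$.
\begin{enumerate}
\item[(i)] For every $a$, the functional $J(\cdot,a)$ attains its maximum. Every maximizer is the energy distribution of an isothermal sphere with activity $e^a$.
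\item[(ii)] For $0<\cN<\cN_*(M,R)$, the same is true of $\hat S$, with $a=a(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} We claim that
\begin{equation}
J(\mu,a)=\inf_b\Bigl\{\int b\,d\mu+e^a\int Z(b/w)\,w\,dV\Bigr\}\,,
\label{dual}
\end{equation}
where $b$ runs over the positive continuous functions on $[0,R]$. By (\ref{Sig}), the expression in braces is at least $J$.

For the converse, truncate $y_a(\rho)$ to the interval $[\delta,1/\delta]$ and call the result $y_\delta$. Put $b=\delta$ on a set of zero volume carrying $\mu_s$, and $b=wy_\delta$ elsewhere. The expression becomes
\[
\delta\,\mu_s([0,R])+\int\min_{\delta\le y\le1/\delta}[\,y\rho+e^aZ(y)\,]\,w\,dV\,,
\]
which tends to $J$ as $\delta\to0$ by dominated convergence. This $b$ takes values in $[\delta,W/\delta]$. It is the limit, almost everywhere for $\mu+dV$, of continuous functions with values in the same interval. Thus (\ref{dual}) holds.

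If $\mu_k\to\mu$ weakly, then $m_k(r)\to m(r)$ except at countably many points. Hence $w_k\to w$ almost everywhere, with $1\le w_k\le W$. The expression in braces is therefore weakly continuous in $\mu$, and its infima $J$ and $\hat S$ are upper semicontinuous. The measures of mass $M$ on $[0,R]$ form a weakly compact set, so both maxima are attained. In case (ii) the maximum is finite by Sec.~\ref{sec3}. Lemma~\ref{l1} then gives $\cN<\cN_0(\mu)$, so $a=a(\mu)$ is defined.

\emph{Step 2: first variation.} Let $\mu$ be a maximizer, and let $\hat\mu=\hat\rho\,dV$ have mass $M$. Put $\mu_t=(1-t)\mu+t\hat\mu$ for small $t>0$.

In case (i), set $a_t=a$. In case (ii), set $a_t=a(\mu_t)$. This is defined for small $t$ and tends to $a$, because $\partial_aJ(\mu_t,a)$ is continuous in $t$ and strictly increasing in $a$. In both cases
\begin{equation}
J(\mu_t,a_t)\le J(\mu,a_t)\,.
\end{equation}
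In case (ii) this follows from $J(\mu_t,a_t)-a_t\cN=\hat S(\mu_t)\le\hat S(\mu)\le J(\mu,a_t)-a_t\cN$. Using the concavity of $\Sigma$, we obtain
\begin{equation}
\int y_{a_t}(\rho_t)\,(\hat\rho-\rho)\,w_t\,dV+\int\Sigma_{a_t}(\rho)\,\frac{w_t-w}{t}\,dV\le0\,.
\label{var}
\end{equation}

We now let $t\to0$, and write $y=y_a(\rho)\in(0,\infty]$, with $y\rho=0$ where $\rho=0$. Fatou's lemma applies to the term containing $\hat\rho$. Dominated convergence applies to the term containing $\rho$, since
\[
y_{a_t}(\rho_t)\,\rho\le2\,\Sigma_{a_t}(\rho_t)\le2(\rho+\hat\rho+C)
\]
for $t\le1/2$ and a constant $C$.

For the last integral in (\ref{var}), note that $m_t\ge m/2$. By (\ref{der}), $|w_t-w|/t\le\sqrt2\,W^3M/q$, where $q=q(r,m(r))$. Let $m_{\rm ac}(r)=\int_0^r\rho\,dV\le m(r)$. Then (\ref{qb}) gives
\begin{equation}
\int\frac{dV}{q}\le2\pi R^2\,,\qquad
\int\frac{\rho\,dV}{q}\le\int\frac{dm_{\rm ac}}{2m_{\rm ac}^{1/3}}\le\frac34M^{2/3}\,.
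\label{key}
\end{equation}
Dominated convergence thus applies here as well. By Fubini's theorem the limit is $\int B\,d(\hat\mu-\mu)$, where
\begin{equation}
B(r)=\int_r^R\Sigma_a(\rho)\,\frac{w^3}{q}\,dV
\end{equation}
is absolutely continuous and nonincreasing. We conclude that
\begin{equation}
\int(yw+B)\,\hat\rho\,dV\le\int(yw+B)\,\rho\,dV+\int B\,d\mu_s\equiv\beta M<\infty\,.
\label{beta}
\end{equation}

\emph{Step 3: regularity.} Since $\hat\rho$ is arbitrary, $yw+B\le\beta$ almost everywhere. In particular $y$ is finite, and $\rho>0$, almost everywhere. The nondecreasing function $b=\beta-B$ is then positive on $(0,R]$. The definition of $\beta$ in (\ref{beta}) now forces two things: $yw=b$ almost everywhere, and $\mu_s$ is carried by the set where $b=0$. Only a point mass at the center remains to be excluded.

From $\Sigma_a=y(\rho+P)$ and $b=yw$ we get
\begin{equation}
\frac{b'}{b}=4\pi r^2(\rho+P)\frac{w^2}{q}=\frac{4\pi r(\rho+P)}{f(1+2\psi)}\,.
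\label{beq}
\end{equation}
By (\ref{key}) and $P<\rho/3$, the integral of this expression over $(0,R]$ is at most $W^2M^{2/3}$. Therefore
\begin{equation}
b(0)\ge b(R)\exp(-W^2M^{2/3})>0\,,
\end{equation}
and $\mu_s=0$.

It follows that $m$, $w$, $y=b/w$ and $\rho$ are continuous on $[0,R]$, with $y>0$, and that (\ref{beq}) holds pointwise. Along the solution, (\ref{der}) gives $f'=r(\psi-\psi^2-8\pi\rho)/(1+2\psi)$. Adding $f'/2f$ to (\ref{beq}) yields (\ref{tov}).
\end{proof}

\section{Stability}
\label{sec5}

\subsection{The critical mass}

Either $M<M_{\rm cr}(R)$, or else $R>1$ and $M\ge1$. The following theorem therefore covers all cases.

\begin{theorem}\label{th1}
(a) If $M<M_{\rm cr}(R)$, and in particular if $M<1$, a globally stable state exists for every $\cN\in(0,\cN_*(M,R))$. Every such state is an isothermal sphere.

(b) If $M\le1$, every state satisfies $S\le C_0R^{3/4}$, where $C_0$ is a numerical constant.

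(c) If $R>1$ and $1<M<m_h(R)$, the entropy is unbounded above for every $\cN>0$.
\end{theorem}

\begin{proof}
(a) Every state has $S\le\hat S(\mu)\le\max\hat S$. By the Proposition and Lemma~\ref{l1}, equality is reached, and only by isothermal spheres.

(b) We have $Z(y)\le8\pi/y^3$. Taking $y=\rho^{-1/4}$ in (\ref{Sig}) gives $s\le\Sigma_0(\rho)\le(1+8\pi)\rho^{3/4}$. H\"older's inequality and (\ref{wmax}) then yield
\begin{equation}
S\le(1+8\pi)\left[\int_0^1\frac{dm}{(1-m^{2/3})^{2/3}}\right]^{3/4}\left(\frac{4\pi R^3}{3}\right)^{1/4},
\end{equation}
and the integral converges.

(c) We adapt the large-volume configurations of Refs.~\cite{SWZ,HR}. Let $r_+\in(1,R)$ be the outer horizon radius, defined by $m_h(r_+)=M$. Let $m_0(r)$ equal $r^3$ on $[0,1]$, $m_h(r)$ on $[1,r_+]$, and $M$ on $[r_+,R]$. Then $m_0$ is nondecreasing and $m_0\le m_h$. Also $Mr^3/R^3<m_h(r)$, because $m_h/r^3$ decreases. Hence
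\[
m_\delta=(1-\delta)\,m_0+\delta\,Mr^3/R^3\qquad(0<\delta<1/2)
\]
has bounded density and $f>0$.

Fix a closed interval $I\subset(1,r_+)$ of positive length. On $I$ the density exceeds some $\rho_I>0$ independent of $\delta$, while $\Omega_\delta=\int_Iw\,dV\to\infty$ as $\delta\to0$. Thus $\cN_0>\cN$ for small $\delta$, and Lemma~\ref{l1} supplies a state with rest mass $\cN$ and some $a=a_\delta$. Since $\cN\ge\Omega_\delta\,n_{a_\delta}(\rho_I)$, we must have $a_\delta\to-\infty$. Therefore $S=J-a_\delta\cN\ge-a_\delta\cN\to\infty$.
\end{proof}

In large boxes, then, the entropy is bounded exactly when no black hole is lighter than the gas. The Einstein limit $\ell\to0$ sends this threshold to zero.

\subsection{Dense spheres}

Theorem~\ref{th1} does not say which solutions of (\ref{tov}) are the stable ones. We now show that all the dense solutions are. We begin with the shape of the density profile.

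\begin{lemma}\label{l2}
In an isothermal sphere one of the following holds on all of $[0,R]$.
\begin{enumerate}
\item[(i)] $D>0$, and $\rho$ and $\psi$ decrease strictly.
\item[(ii)] $D=0$, $\psi>1$, and $\rho$ and $\psi$ are constant.
\item[(iii)] $D<0$, $\psi>1$, and $\rho$ and $\psi$ increase strictly.
\end{enumerate}
In particular, $\psi(R)\ge1$ implies $\psi\ge1$ throughout the sphere.
\end{lemma}

\begin{proof}
Equation (\ref{con}) gives
\begin{equation}
r(1+2\psi)\,\psi'=8\pi(\rho-\bar\rho)\,.
\label{psip}
\end{equation}
Wherever $D\le0$ we have $g(\psi)\ge4\pi P>0$, so that $\psi>1$ and $g'(\psi)>0$. If $D(0)=0$, the constant $y$ solves (\ref{tov}), and uniqueness gives (ii).

Suppose that $D(0)>0$ and that $D$ has a first zero $r_1$. On $(0,r_1)$ the density decreases, so $\psi'(r_1)<0$ by (\ref{psip}). Since $y'(r_1)=0$, we find $D'(r_1)=-g'\psi'>0$. This is impossible at the first zero of a positive function. For $D(0)<0$ the same argument applies with the signs of $\psi'$ and $D'$ reversed. The monotonicity statements follow from (\ref{tov}) and (\ref{psip}).
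\end{proof}

\begin{theorem}\label{th2}
Let $M\ge R^3$, that is, $\bar\rho(R)\ge\rho_*$. For each activity there is exactly one isothermal sphere of mass $M$ and radius $R$. It is the unique globally stable state for its $M$, $\cN$ and $R$. For each $\cN\in(0,\cN_*(M,R))$ there is likewise exactly one isothermal sphere.
\end{theorem}

\begin{proof}
The inequalities $R^3\le M<m_h(R)$ imply $R<1$, and so $M<M_{\rm cr}(R)$. Existence for each $a$ follows from the Proposition. Suppose there are two spheres with the same $a$, $M$ and $R$, labeled so that $y_1(0)<y_2(0)$. Both have $\psi\ge1$ everywhere by Lemma~\ref{l2}. We compare them in two ways.

\emph{Comparison at equal radius.} The total masses are equal, so there is a first radius at which $y_1=y_2$. At this radius $y_1'\ge y_2'$. Moreover $m_1>m_2$ there, and hence
\[
\psi_1>\psi_2\ge1\,,\qquad f_1<f_2\,,\qquad D_1<D_2\,.
\]
If $D_1\le0\le D_2$, then (\ref{tov}) gives $y_1'<y_2'$, a contradiction. If $D_1<D_2<0$, we use
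\begin{equation}
\frac{\partial}{\partial\psi}\,\frac{g(\psi)-4\pi P}{1+2\psi}
=\frac{\psi^2+\psi-\frac12+8\pi P}{(1+2\psi)^2}>0\qquad(\psi\ge1)\,.
\end{equation}
Together with $f_1<f_2$, this again gives $y_1'<y_2'$. Only $0<D_1<D_2$ remains. By Lemma~\ref{l2}, both spheres then have $D>0$ everywhere.

\emph{Comparison at equal mass.} With $m$ as the independent variable, (\ref{tov}) becomes
\begin{equation}
\frac{d(r^3)}{dm}=\frac{3}{4\pi\rho(y)}\,,\qquad
\frac{d\ln y}{dm}=\frac{D}{4\pi\rho(y)\,f\,q}\,.
\label{lag}
\end{equation}
The outer radii are equal, so there is a first value of $m$ at which $y_1=y_2$. There $dy_1/dm\ge dy_2/dm$, and the radii satisfy $r_1<r_2\le m^{1/3}$.

Increase $r$ from $r_1$ to $r_2$ at fixed $m$ and $y$. Then $\psi\ge1$ decreases, so $D>0$ increases. The function $f$ decreases by (\ref{der}), and remains positive. The function $q$ also decreases, because $\partial_rq^2=2r-8m/r^2<0$. Hence (\ref{lag}) gives $dy_1/dm<dy_2/dm$, a contradiction. The sphere is therefore unique.

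By the Proposition, the energy distribution $\mu$ of this sphere is the only maximizer of $J(\cdot,a)$. Let $\tilde F$ be any state with the same $M$, $\cN$ and $R$, and let $\tilde\mu$ be its energy distribution. Then
\begin{equation}
S[\tilde F]+a\cN\le J(\tilde\mu,a)\le J(\mu,a)=S[F]+a\cN\,.
\end{equation}
Equality requires $\tilde\mu=\mu$, and then $\tilde F=F$ by (\ref{gibbs}). The last statement follows from this uniqueness and Theorem~\ref{th1}(a).
\end{proof}

We next express the result through the central data, as in Ref.~\cite{KaSh}. In our units
\begin{equation}
\alpha=16\pi\rho_c=6\psi_0(1+\psi_0)\,,\qquad\psi_0=\psi(0)\,.
\end{equation}
If $\alpha>12$, then $\psi_0>1$, and the sphere is globally stable at least until $\psi$ falls to $1$. For larger $\alpha$ this never happens.

\begin{corollary}
Let $\kappa=P_c/\rho_c$ be the central ratio of pressure to density. If
\begin{equation}
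\alpha\ge\min\left\{252\,,\ \frac{12(1+3\kappa)}{(1-3\kappa)^2}\right\},
\end{equation}
then the sphere is globally stable for every radius $R$ up to which the solution exists with $f>0$.
\end{corollary}

\begin{proof}
It suffices to show that $\psi>1$ everywhere. The condition $D(0)\le0$ is equivalent to $\psi_0\ge(1+3\kappa)/(1-3\kappa)$, that is, to $\alpha\ge12(1+3\kappa)/(1-3\kappa)^2$. Lemma~\ref{l2} settles this case.

It remains to treat $D>0$ with $\alpha\ge252$, which means $\psi_0\ge6$. Here $\rho$ and $\psi$ decrease, and $D\le4\pi\bar\rho/3-g=\psi$. For $r\le r_0\equiv(2\psi_0)^{-1/2}$ we have $f\ge1/2$, so (\ref{tov}) gives $y'/y\le r$. It follows that $P'\ge-\frac43\rho_cr$, and thus $\rho>3P\ge3P_c-2\rho_cr^2$. We average this over the ball and use $8\pi P_c>\psi_0^2-\psi_0$. The result is
\begin{equation}
\psi+\psi^2\ge8\pi P_c-\frac{16\pi}{5}\rho_cr^2\ge\psi_0^2-\psi_0-\frac35(1+\psi_0)\qquad(r\le r_0)\,.
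\end{equation}
For $\psi_0\ge6$, the right side exceeds $(\psi_0-\frac32)+(\psi_0-\frac32)^2$. Hence $\psi>\psi_0-\frac32$ for $r\le r_0$.

At all radii, $D>0$ implies $8\pi\rho>3(\psi^2-\psi)$. Equation (\ref{psip}) then gives $r(1+2\psi)\psi'>-6\psi$, or
\begin{equation}
(2\psi+\ln\psi)'>-6/r\,.
\end{equation}
Suppose that $\psi=1$ at some $r>r_0$. Then $r<1$, because $f>0$. Integrating from $r_0$ to $r$ gives
\[
2>2\psi_0-3+\ln(\psi_0-\tfrac32)-3\ln(2\psi_0)\,.
\]
The right side increases with $\psi_0\ge6$, and at $\psi_0=6$ it equals $9-\ln384>3$. This is a contradiction.
\end{proof}

In Einstein gravity, raising the central density eventually destabilizes the sphere \cite{Roupas,AC}. Here a high enough central density guarantees stability. The spheres of the Corollary have $r<1$ throughout, so the Newtonian envelope seen for $\alpha\le1$ in Ref.~\cite{KaSh} is absent. Those with $M<1$ have no horizon, while those with $M>1$ lie inside the inner horizon of the exterior solution.

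\subsection{Spheres in a large box}

Finally, consider a bound gas, $\cN>M$, in a large box. In Newtonian gravity such a gas has no equilibrium at all \cite{Antonov,LW}. For $M<1$, Theorem~\ref{th1} provides a globally stable one, and we can identify its structure.

The function $\cN_*(m)-m$, with $\cN_*$ given by (\ref{Nexp}), is strictly increasing and strictly convex. For $M<\cN<\cN_*(M)$ there is thus a unique $M_0\in(0,M)$ with
\begin{equation}
\cN_*(M_0)-M_0=\cN-M\,.
\label{core}
\end{equation}

\begin{theorem}\label{th3}
Fix $M<1$ and $\cN\in(M,\cN_*(M))$. As $R\to\infty$, the globally stable spheres satisfy
\begin{equation}
\frac{S}{\ln R}\to3(M-M_0)\,,\qquad m(r)\to\min\{r^3,M_0\}\quad\text{for each fixed }r\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $L=\ln R$, split the box at $r=L$, and write $m_L=m(L)$. Inside, we have $\cN_{\rm in}\le\cN_*(m_L)$, and $S_{\rm in}\le C_0L^{3/4}$ by Theorem~\ref{th1}(b). Outside, $r^2\psi\le2M/L$, so that $\cN_{\rm out}\le M-m_L+O(1/L)$. Taking $a=-3L$ and $y=1$ in (\ref{Sig}) and (\ref{gibbs}) gives $S_{\rm out}\le3L\cN_{\rm out}+O(1)$. Therefore
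\begin{equation}
S\le3L(M-m_L)+O(L^{3/4})\,,\qquad\cN-M\le\cN_*(m_L)-m_L+O(1/L)\,.
\label{up}
\end{equation}
The second inequality implies $\liminf m_L\ge M_0$.

For a lower bound on $S$, take any $M_1\in(M_0,M)$. Choose $\cN_h<M-M_1$ so close to $M-M_1$ that $0<\cN-\cN_h<\cN_*(M_1)$. This is possible by (\ref{core}). Fill the ball $r\le1$ with a fixed state of finite entropy, with mass $M_1$ and rest mass $\cN-\cN_h$. Fill the remainder of the box with a uniform J\"uttner gas of mass $M-M_1$ and rest mass $\cN_h$.

The average of $w$ over this halo tends to $1$. Hence $\langle\epsilon\rangle\to(M-M_1)/\cN_h>1$, so $y$ has a finite positive limit and $a=-3L+O(1)$. The entropy of the halo is $\cN_h(1-a+y\langle\epsilon\rangle)=3L\cN_h+O(1)$. Since $\cN_h$ can be taken arbitrarily near $M-M_0$, the maximum satisfies $\liminf S/L\ge3(M-M_0)$. Comparison with (\ref{up}) proves the limit of $S/L$ and shows that $m_L\to M_0$.

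It follows that $\liminf\cN_{\rm in}\ge\cN-M+M_0=\cN_*(M_0)$. Consequently,
\[
0\le\int_0^{m_L}\bigl[w(m^{1/3},m)-w(r(m),m)\bigr]dm\le\cN_*(m_L)-\cN_{\rm in}\to0\,.
\]
The function $w(\cdot,m)$ is strictly monotone on each side of its maximum at $m^{1/3}$. Hence $r(m)\to m^{1/3}$ in measure on $(0,M_0)$, and then pointwise because $r(m)$ is monotone. Together with $m(r)\le m_L\to M_0$, this proves the second limit.
\end{proof}

The core has density $\rho_*$ and carries all of the binding energy, while the remaining mass $M-M_0$ spreads through the box. For weak binding, (\ref{core}) gives $M_0\approx[10(\cN-M)/3]^{3/5}$.

Theorem~\ref{th3} also shows that Theorem~\ref{th2} needs some condition on the density. The limit $3(M-M_0)$ is strictly convex in $\cN$. For large $R$, the maximal entropy therefore lies below one of its chords at some $\cN$. The stable sphere at that $\cN$ cannot maximize $S+a\cN$ for its own value of $a$. By the Proposition, there is then a second sphere with the same $a$, $M$ and $R$.

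\section{Conclusion}
\label{sec6}

We have analyzed the stability of isothermal spheres in Ho\v{r}ava-type gravity directly from the entropy. The higher-derivative term removes the gravothermal catastrophe for masses below $M_*=1/(G\sqrt{2\omega})$, and the entropy in a large box is unbounded for any greater mass. The stabilization at high central density suggested in Ref.~\cite{KaSh} holds in a strong form: every sphere of mean density at least $\rho_*$ is the unique global maximum, and this includes all spheres with $\alpha\ge252$. In a large box, the stable state of a bound gas has a core of density $\rho_*$ and mass $M_0$.

The stability established here is thermodynamical, and it refers to spherical states with vanishing gravitational momentum. Nonspherical and time-dependent perturbations require a separate study. At exactly $M=M_*$ with $R>\ell$, we have shown that the entropy is bounded, but not whether its supremum is attained. We also do not claim that the density $\rho_*$ in Theorem~\ref{th2} or the number $252$ is optimal. It would be interesting to locate the mean density at which uniqueness is first lost.

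\end{document}
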